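\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathsf p}
\newcommand{\q}{\mathsf q}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\newcommand{\LL}{\mathscr L}
\newcommand{\CC}{\mathcal C}
\newcommand{\cc}{\mathbf c}
\newcommand{\I}{\mathbf i}
\newcommand{\tQ}{\widetilde Q}

\begin{document}

\title[Half-line open ASEP with arbitrary rates and initial data]{Bethe ansatz formula for half-line open ASEP with arbitrary boundary rates and initial data}
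\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the joint $q$-moments of the integrated current in half-line open ASEP for all injection and ejection rates, at arbitrary and possibly equal locations, from every initial configuration with finitely many particles. The answer is a single nested contour integral. This extends a theorem of Barraquand and Corwin, which requires Liggett's condition, a large enough boundary density, distinct locations and empty initial data. The integrand factorizes for empty and for Bernoulli initial data. We deduce convergent series for the law of the current at any site and for the transition probabilities.
\end{abstract}

\maketitle

\section{Introduction}

Exact formulas for the asymmetric simple exclusion process (ASEP) on $\Z$ have been reached along two routes. Coordinate Bethe ansatz gives the transition probabilities \cite{S1,TW1}, and Markov duality \cite{S2} gives the $q$-moments of the current \cite{IS,BCS}. On the half-line, a reservoir injects particles at rate $\alpha$ and ejects them at rate $\gamma$. The number of particles is then no longer conserved, and the known formulas restrict the rates, the initial data or the place where the current is observed.

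Transition probabilities were found for $\alpha=\gamma=0$ by Tracy and Widom \cite{TW2}. For $\gamma=0$ they were found by Garbali, de Gier, Mead and Wheeler \cite{GGMW} for empty initial data, and by de Gier, Mead, Remenik and Wheeler \cite{GMRW} for general initial data; see also \cite{GGGMW}. When $\gamma>0$, the law of the current at the boundary, from empty initial data, was obtained in \cite{BBCW} for one choice of rates and by He \cite{He} for two free boundary parameters. Away from the boundary, Barraquand and Corwin \cite{BC} expressed the joint $q$-moments of the current as a sum of contour integrals indexed by diagrams. Writing $\p>\q$ for the bulk rates and $q=\q/\p$, their theorem has four hypotheses: Liggett's condition $\alpha/\p+\gamma/\q=1$ from \cite{L}, the bound $\alpha/\p>1/(1+\sqrt q)$, distinct locations, and empty initial data.

In this paper we remove all four hypotheses. Our main result, Theorem \ref{theo:main}, gives the joint $q$-moments for all $\alpha,\gamma\geq0$, all $q\neq1$, all locations $x_1\leq\dots\leq x_n$ and every finite initial configuration. The sum over diagrams is replaced by one $n$-fold integral over small circles. Theorem \ref{theo:bernoulli} is a factorized analogue for Bernoulli initial data. Since equal locations are allowed, we can invert the moments when $q<1$. This yields the law of the current at any site, and the transition probabilities for arbitrary $\gamma$ (Corollary \ref{cor:law}).

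As in \cite{BCS,BC}, we characterize the moments by a system of ODEs and check that an explicit integral solves it. Two observations make this possible in our generality. First, it was noted in \cite{BC} that without Liggett's condition the equations for distinct locations involve equal locations. We show that the larger system, with equal locations included, is closed. Related invariant subspaces appear in the Bethe ansatz for the segment with non-diagonal boundaries \cite{CRS}. Second, the pole of the integrand at $z_iz_j=1$, which seems to forbid exchanging contours, contributes nothing. This fact also reduces the initial condition to the one for ASEP on $\Z$.

We do not solve open ASEP on a segment, and we do not derive large time asymptotics from our formulas.

\section{An exact formula for the integrated currents}

We first fix the model and the observables.

\begin{definition}\label{def:ASEP}
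Let $\p,\q>0$ with $\p\neq\q$, let $\alpha,\gamma\geq0$, and set $q=\q/\p$. In \emph{half-line open ASEP}, each site $x\geq1$ has an occupation variable $\eta_x\in\{0,1\}$. A particle jumps to a vacant right neighbour at rate $\p$ and to a vacant left neighbour at rate $\q$. Site $1$ is filled at rate $\alpha$ when vacant and emptied at rate $\gamma$ when occupied. We add to the state an integer $N_1$, with $N_1(0)$ deterministic, which increases by one at each injection and decreases by one at each ejection. We set
\[
N_x=N_1-\eta_1-\dots-\eta_{x-1},\qquad Q_x=q^{N_x},\qquad \tQ_x=Q_{x+1}-Q_x=(1-q)\eta_xQ_{x+1}.
\]
The generator is denoted by $\LL$. A configuration with finitely many particles is identified with its set of occupied sites. In that case we take $N_1(0)$ to be the number of particles, so that $N_x(t)$ counts the particles at sites $\geq x$, as in \cite{BC}.
\end{definition}

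Let $\W^n=\{\vec x\in\Z^n:1\leq x_1\leq\dots\leq x_n\}$ and $Q_{\vec x}=Q_{x_1}\cdots Q_{x_n}$. The standard basis of $\Z^n$ is $e_1,\dots,e_n$.

\subsection{A system of ODEs without Liggett's condition}

Since $Q_x/Q_{x+1}\in\{1,q\}$, we have
\begin{equation}\label{eq:quad}
Q_x^2=(1+q)Q_xQ_{x+1}-qQ_{x+1}^2.
\end{equation}
Each transition changes exactly one of the $N_x$, so that
\begin{equation}\label{eq:leibniz}
\LL\prod_xQ_x^{m_x}=\sum_x\big(\LL Q_x^{m_x}\big)\prod_{y\neq x}Q_y^{m_y}.
\end{equation}
Running through the values of $\eta_1$, or of $(\eta_{x-1},\eta_x)$ for $x\geq2$, one finds
\begin{equation}\label{eq:LQ}
\begin{aligned}
\LL Q_1&=(q\alpha+\gamma)Q_2-(\alpha+\gamma)Q_1,\\
\LL Q_x&=\p Q_{x-1}+\q Q_{x+1}-(\p+\q)Q_x,\\
\LL Q_x^2&=(\p+\q)\big(Q_{x-1}Q_{x+1}-Q_x^2\big).
\end{aligned}
\end{equation}
We call a monomial $\prod_xQ_x^{m_x}$ \emph{reduced} if $m_1\leq1$ and $m_x\leq2$ for all $x$.

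\begin{lemma}\label{lem:closed}
Let $\vec x\in\W^n$.
\begin{enumerate}
\item[(a)] Finitely many substitutions of the right side of \eqref{eq:quad} for its left side turn $Q_{\vec x}$ into a linear combination of reduced monomials of degree $n$.
\item[(b)] There is a constant $M$, depending on $\vec x$ and locally bounded in the rates, such that $|\LL^kQ_{\vec x}|\leq M^{k+1}Q_1^n$ for all $k$. For all $t\geq0$,
\[
\EE\big[Q_{\vec x}(t)\big]=\sum_{k\geq0}\frac{t^k}{k!}\,\EE\big[(\LL^kQ_{\vec x})(0)\big].
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Treat the sites from left to right, substituting at each site until its exponent is allowed. This takes at most $n$ substitutions per site. A site $x\geq2$ at which we substitute keeps a positive exponent from then on, so there are at most $n$ such sites. Every branch of the procedure therefore stops after at most $n(n+1)$ substitutions, which proves (a).

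By (a), \eqref{eq:leibniz} and \eqref{eq:LQ}, $\LL Q_{\vec x}$ is a linear combination of monomials $Q_{\vec y}$ with $\vec y\in\W^n$. Both $y_n-x_n$ and the sum of the moduli of the coefficients are bounded above uniformly in $\vec x$. Iterating and using $Q_y\leq Q_1\max(1,q^{-y})$ gives the bound in (b). Since $|N_1(t)-N_1(0)|$ is dominated by a Poisson process of rate $\alpha+\gamma$, Dynkin's formula applies to each $\LL^kQ_{\vec x}$. The $k$th derivative of $\EE[Q_{\vec x}(t)]$ is thus $O(M^k)$, locally uniformly in $t$, and Taylor's theorem concludes.
\end{proof}

For a function $u$ on $\Z_{\geq0}^n$, define
\begin{align*}
\Delta_iu(\vec x)&=\p u(\vec x-e_i)+\q u(\vec x+e_i)-(\p+\q)u(\vec x),\\
R_iu(\vec x)&=u(\vec x)+qu(\vec x+e_i+e_{i+1})-(1+q)u(\vec x+e_{i+1}).
\end{align*}

\begin{proposition}\label{prop:ODE}
Consider half-line open ASEP with any initial law. Let $u(t;\vec x)$, $\vec x\in\Z_{\geq0}^n$, be entire in $t$, and assume the following.
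\begin{enumerate}
\item For $\vec x\in\Z_{\geq1}^n$, we have $\partial_tu=\sum_{i=1}^n\Delta_iu$.
\item For $1\leq i<n$, the function $R_iu$ on $\Z_{\geq1}^n$ is antisymmetric in $x_i,x_{i+1}$.
\item For $\vec x\in\Z_{\geq1}^n$ with $x_1=1$, we have
$\Delta_1u(t;\vec x)=(q\alpha+\gamma)u(t;\vec x+e_1)-(\alpha+\gamma)u(t;\vec x)$.
\item For $\vec x\in\W^n$, we have $u(0;\vec x)=\EE[Q_{\vec x}(0)]$.
\end{enumerate}
Then $u(t;\vec x)=\EE[Q_{\vec x}(t)]$ for all $t\geq0$ and $\vec x\in\W^n$.
\end{proposition}

\begin{proof}
Let $u_k=\partial_t^ku|_{t=0}$. By Lemma \ref{lem:closed}(b), it is enough to show that $u_k(\vec x)=\EE[(\LL^kQ_{\vec x})(0)]$ on $\W^n$. For $k=0$ this is (4). Assume it for some $k$.

By (2), $R_iu_{k+1}(\vec x)=0$ when $x_i=x_{i+1}$. Taking $i,i+1$ to be the last two indices of a group of equal coordinates, we see that $u_{k+1}$ is unchanged by the substitution \eqref{eq:quad}. The same holds for $\EE[(\LL^{k+1}Q_{\vec x})(0)]$. By Lemma \ref{lem:closed}(a), we may assume that $Q_{\vec x}$ is reduced.

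We now split $u_{k+1}=\sum_i\Delta_iu_k$ according to the groups of equal coordinates. A single coordinate $x_1=1$ reproduces the first line of \eqref{eq:LQ}, by (3). A single coordinate $x_i\geq2$ reproduces the second line. For a pair $x_i=x_{i+1}=x\geq2$, we display only these two coordinates. Condition (2) gives $R_iu_k(x,x-1)+R_iu_k(x-1,x)=0$, that is,
\[
(\Delta_i+\Delta_{i+1})u_k(x,x)=(\p+\q)\big(u_k(x-1,x+1)-u_k(x,x)\big),
\]
which reproduces the third line. All the resulting arguments lie in $\W^n$. By \eqref{eq:leibniz} and the induction hypothesis, $u_{k+1}(\vec x)=\EE[(\LL^{k}\LL Q_{\vec x})(0)]$.
\end{proof}

\subsection{Exact integral formulas}

\subsubsection{Comparison with earlier work}
Moment formulas with the cross factor used below were obtained for the half-space six-vertex model in \cite{BBC} and, with two boundary parameters, in \cite[Corollary 2.7]{He}. In the ASEP limit all variables must encircle $z=1$, while the cross factor is singular on $z_iz_j=1$. The authors of \cite{BC} worked with a residue expansion in place of nested contours.

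We use contours with two components, one about $0$ and one about $1$, as in the full-space formulas of \cite{BCS,BP}. The shifted moments in \eqref{eq:shifted} are also taken from \cite{BP}. Nested circles about $1$, and the encoding of initial data by a sum over signed permutations, appear for $\gamma=0$ in \cite{GMRW}, building on \cite{TW2,GGMW}. The paper \cite{GMRW} proves an orthogonality relation of the same kind as our Proposition \ref{prop:orth}. Regularity properties of Bethe functions similar to Lemma \ref{lem:Psi}(b) are used in \cite{GGGMW}. Our proofs do not rely on these results.

\subsubsection{Contours and Bethe functions}
Write $\bar z=1/(qz)$; the bar never denotes complex conjugation. Define
\begin{gather*}
s(z)=\frac{1-z}{1-qz},\qquad
\epsilon(z)=\frac{\p}{s(z)}+\q s(z)-\p-\q=(\p-\q)\Big(\frac1{1-z}-\frac1{1-qz}\Big),\\
P(z)=(\p-\q)z+(1-z)(\alpha+\gamma z),\qquad c(z)=\frac{P(z)}{1-qz^2},\\
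\kappa(w,z)=\frac{(qw-z)(1-wz)}{q(w-z)(1-qwz)},\qquad
\cc(\vec z)=\prod_{j=1}^nc(z_j)\prod_{i<j}\kappa(z_i,z_j).
\end{gather*}
One checks that
\begin{equation}\label{eq:basic}
\epsilon(\bar z)=\epsilon(z),\quad \kappa(\bar w,z)=\kappa(w,z),\quad \kappa(w,0)=1,\quad\kappa(0,z)=q^{-1},\quad c(0)=\alpha,\quad c(1)=\p.
\end{equation}

Let $\delta>0$ be sufficiently small, depending on the rates, and let $D=\{|\log z|<\delta\}$ and $D^*=D\setminus\{1\}$. Then $c(z)^{\pm1}$ and $c(\bar z)$ are holomorphic on $D$. On $D^2$, the function $\kappa(w,z)$ is $(1-wz)/(w-z)$ times a nonvanishing holomorphic function, and $(w-z)\kappa(w,\bar z)$ is holomorphic.

Choose radii $\delta>\delta_1>\dots>\delta_n>0$ with $\delta_{j+1}<q\delta_j$. Consider the positively oriented contours
\[
\CC_j^0=\{|z|=\delta_j\},\qquad \CC_j^1=\{|\log z|=\delta_j\},\qquad \CC_j=\CC_j^0\cup\CC_j^1.
\]
We abbreviate
\[
\langle F\rangle_1=\oint_{\CC_1^1}\frac{dz_1}{2\pi\I z_1}\cdots\oint_{\CC_n^1}\frac{dz_n}{2\pi\I z_n}F(\vec z),
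\]
and we write $\langle F\rangle_{0,1}$ for the same integral over $\CC_1,\dots,\CC_n$. The latter is used only when $\alpha>0$, and $\delta$ is then so small that $P$ has no zero in $|z|\leq\delta$.

For $y\geq1$, let
\[
\phi_y(z)=\frac{s(z)^{1-y}}{1-z},\qquad
B_y(z_1,\dots,z_{j-1};z)=\sum_{v\in\{z,\bar z\}}\phi_y(v)\,c(v)\prod_{i<j}\kappa(z_i,v).
\]
For $0\leq d\leq n$ and $\vec y=(y_{d+1}<\dots<y_n)$ with entries $\geq1$, set
\[
K_{\vec y}(\vec z)=\prod_{j=d+1}^nB_{y_j}(z_1,\dots,z_{j-1};z_j),\qquad
\Phi_{\vec y}(\vec z)=\sum_{\sigma\in S_n}K_{\vec y}(z_{\sigma(1)},\dots,z_{\sigma(n)}).
\]
To a finite configuration $\eta$ we attach the function
\begin{equation}\label{eq:Psi}
\Psi^{(n)}_\eta(\vec z)=\sum_{d=0}^n\frac{(\alpha Q_1(\eta))^d}{d!}\sum_{y_{d+1}<\dots<y_n}\tQ_{y_{d+1}}(\eta)\cdots\tQ_{y_n}(\eta)\,\Phi_{\vec y}(\vec z).
\end{equation}
Only occupied sites $y_j$ contribute, so the sum is finite. In particular $\Psi^{(0)}_\eta=1$ and $\Psi_\emptyset^{(n)}=\alpha^n$.

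\subsubsection{Formula for $\EE[Q_{x_1}(t)\cdots Q_{x_n}(t)]$}

\begin{theorem}\label{theo:main}
Start half-line open ASEP, with any rates as in Definition \ref{def:ASEP}, from a finite configuration $\eta$. For all $n\geq1$, $t\geq0$ and $1\leq x_1\leq\dots\leq x_n$,
\begin{equation}\label{eq:shifted}
\EE\bigg[\prod_{j=1}^n\big(Q_{x_j}(t)-q^{n-j}\big)\bigg]
=\bigg\langle\frac{\Psi^{(n)}_\eta(\vec z)}{\cc(\vec z)}\prod_{j=1}^ns(z_j)^{x_j-1}e^{t\epsilon(z_j)}\bigg\rangle_1.
\end{equation}
If $\alpha>0$, then also
\begin{equation}\label{eq:main}
\EE\big[Q_{x_1}(t)\cdots Q_{x_n}(t)\big]
=\bigg\langle\frac{\Psi^{(n)}_\eta(\vec z)}{\cc(\vec z)}\prod_{j=1}^ns(z_j)^{x_j-1}e^{t\epsilon(z_j)}\bigg\rangle_{0,1}.
\end{equation}
In particular, for empty initial data and $\alpha>0$,
\begin{multline}\label{eq:empty}
\EE\big[Q_{x_1}(t)\cdots Q_{x_n}(t)\big]=q^{\binom n2}\oint_{\CC_1}\frac{dz_1}{2\pi\I z_1}\cdots\oint_{\CC_n}\frac{dz_n}{2\pi\I z_n}
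\prod_{i<j}\frac{z_i-z_j}{qz_i-z_j}\,\frac{1-qz_iz_j}{1-z_iz_j}\\
\times\prod_{j=1}^n\frac{\alpha(1-qz_j^2)}{(\p-\q)z_j+(1-z_j)(\alpha+\gamma z_j)}\Big(\frac{1-z_j}{1-qz_j}\Big)^{x_j-1}
\exp\Big(\frac{\p(1-q)^2z_jt}{(1-z_j)(1-qz_j)}\Big).
\end{multline}
\end{theorem}

\begin{remark}
Liggett's condition says exactly that $P(1/q)=0$. In that case $P(z)=\p(1-qz)(\varrho+(1-\varrho)z)$ with $\varrho=\alpha/\p$, and the integrand of \eqref{eq:empty} is the one in \cite{BC}. The bound on $\varrho$ in \cite{BC} keeps the zeros of $P$ outside the circle $|z|=q^{-1/2}$ used there. Our small contours need no such bound.
\end{remark}

\begin{remark}
An infinite configuration $\eta$ with $N_1(0)=h$ is reached by truncation. Let $\eta^Y=\eta\cap[1,Y]$. Each Taylor coefficient in Lemma \ref{lem:closed}(b) depends on finitely many sites, and the bound there is uniform in the configuration. Hence $\EE[Q_{\vec x}(t)]$ is the limit as $Y\to\infty$ of $q^{n(h-|\eta^Y|)}$ times the same moment for the initial configuration $\eta^Y$.
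\end{remark}

\subsection{Properties of the integrand}

We call a function $G$ \emph{admissible} if it is holomorphic on $(D^*)^n$ and if, for all $i\neq j$ and all fixed values of the other variables, the function $z\mapsto G|_{z_i=z,\,z_j=1/z}$ has at most a simple pole at $z=1$. Admissibility is preserved under multiplication by a function holomorphic on $D^n$. It is also preserved under multiplication by $\prod_je^{t\epsilon(z_j)}$, because $\frac1{1-z}+\frac1{1-1/z}=1$ makes $\epsilon(z)+\epsilon(1/z)$ holomorphic on $D$.

\begin{lemma}\label{lem:exchange}
If $G$ is admissible, then
\[
\bigg\langle G(\vec z)\prod_{i<j}\frac{z_i-z_j}{1-z_iz_j}\bigg\rangle_1
\]
takes the same value for all choices of distinct radii $\delta_1,\dots,\delta_n\in(0,\delta)$, in any order.
\end{lemma}

\begin{proof}
It is enough to let one radius $\delta_j$ pass one other radius $\delta_i$. The only pole crossed is $z_j=1/z_i$. At that point, for every other index $k$,
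\[
\frac{z_i-z_k}{1-z_iz_k}\cdot\frac{z_j-z_k}{1-z_jz_k}=1.
\]
As a function of $z_i$, the residue is therefore $(z_i-1/z_i)\,G|_{z_j=1/z_i}$ times a function holomorphic on $D$. This is holomorphic on $D$, so its integral over $z_i$ vanishes.
\end{proof}

Let $V=\prod_{i<j}(z_i-z_j)$, and let $\hat z_k$ denote the list $\vec z$ with $z_k$ omitted.

\begin{lemma}\label{lem:Psi}
\begin{enumerate}
\item[(a)] $\Phi_{\vec y}$ is a symmetric polynomial in $\epsilon(z_1),\dots,\epsilon(z_n)$, of degree at most $y_n$ in each of them (and constant if $d=n$).
\item[(b)] $VK_{\vec y}$ and $\Phi_{\vec y}$ are admissible. For $\Phi_{\vec y}$, the condition on $z_j=1/z_i$ holds for all values of the other variables outside $\{1,1/q\}$.
\item[(c)] $\Psi_\eta^{(n)}(z_1,\dots,z_{n-1},0)=\alpha\,\Psi_\eta^{(n-1)}(z_1,\dots,z_{n-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By \eqref{eq:basic}, $\Phi_{\vec y}$ is invariant under permutations and under each map $z_j\mapsto\bar z_j$. On a product of Riemann spheres, it has poles of order at most $y_n$ along $z_j=1$ and $z_j=1/q$. Its only other possible poles are simple and lie along $z_i=z_j$, $z_i=\bar z_j$ and $z_j=\bar z_j$. Each of these hypersurfaces is fixed pointwise by a reflection that preserves $\Phi_{\vec y}$ and reverses the normal direction, so no simple pole can occur along it. Finally, $\epsilon$ is the quotient map of the sphere by $z\mapsto\bar z$, and it has simple poles at $1$ and $1/q$. This proves (a).

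(b) Expand $VK_{\vec y}$ by choosing $v_j\in\{z_j,\bar z_j\}$ in each factor $B_{y_j}$. Each term is $\prod_{j>d}\phi_{y_j}(v_j)$ times a function holomorphic on $D^n$. Restrict a term to $z_j=1/z_i$, where $i<j$. There are three cases.
\begin{itemize}
\item If $j\leq d$, neither variable produces a pole.
\item If $j>d$ and $v_j=z_j$, the term vanishes identically because of the factor $\kappa(z_i,z_j)$.
\item If $j>d$ and $v_j=\bar z_j$, then $\phi_{y_j}(\bar z_j)$ has a zero of order $y_j-1$ at $z_j=1$. The variable $z_i$ produces no pole if $i\leq d$, and a pole of order at most $y_i\leq y_j-1$ otherwise.
\end{itemize}
So the restriction of $VK_{\vec y}$ is regular at $z_i=1$, and the same follows for $V\Phi_{\vec y}$. When the other variables are distinct points of $D^*$, the restriction of $V$ has a simple zero at $z_i=1$, so that of $\Phi_{\vec y}$ has at most a simple pole. By (a), its Laurent coefficients are polynomials in the other $\epsilon(z_k)$, and the conclusion extends to all their values.

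(c) For a symmetric function $\Psi$ of $n-1$ variables, put $(\mathcal B_y\Psi)(\vec z)=\sum_kB_y(\hat z_k;z_k)\Psi(\hat z_k)$. Let $y$ be the rightmost particle of $\eta$ and $\eta'=\eta\setminus\{y\}$. Adding $y$ to $\eta'$ multiplies $Q_1$ and the $\tQ_x$ with $x<y$ by $q$, and $\tQ_y(\eta)=1-q$. Hence \eqref{eq:Psi} gives
\begin{equation}\label{eq:rec}
\Psi_\eta^{(n)}=q^n\Psi_{\eta'}^{(n)}+(1-q)q^{n-1}\mathcal B_y\Psi_{\eta'}^{(n-1)}.
\end{equation}
We have $\phi_y(0)=1$ and $\phi_y(\infty)=0$, while $c$ and $\kappa(w,\cdot)$ are finite at $\infty$. Together with \eqref{eq:basic}, this yields
\[
(\mathcal B_y\Psi)|_{z_n=0}=\alpha\Psi+q^{-1}\mathcal B_y\big[\Psi(\,\cdot\,,0)\big],
\]
where the last term is absent if $n=1$. Claim (c) is clear for the empty configuration. If it holds for $\eta'$, then \eqref{eq:rec} at $z_n=0$ equals
\[
\alpha\big(q^n+(1-q)q^{n-1}\big)\Psi_{\eta'}^{(n-1)}+\alpha(1-q)q^{n-2}\mathcal B_y\Psi_{\eta'}^{(n-2)}=\alpha\Psi_\eta^{(n-1)}.\qedhere
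\]
\end{proof}

The circles about $0$ can now be integrated out. Let $\alpha>0$ and let $g_1,\dots,g_n$ be holomorphic away from $1$ and $1/q$. Then
\begin{equation}\label{eq:split}
\bigg\langle\frac{\Psi_\eta^{(n)}}{\cc}\prod_{j=1}^ng_j(z_j)\bigg\rangle_{0,1}
=\sum_{J\subset\{1,\dots,n\}}\ \prod_{i\notin J}\Big(g_i(0)\,q^{\#\{j\in J:\,j>i\}}\Big)
\bigg\langle\frac{\Psi_\eta^{(|J|)}}{\cc}\prod_{j\in J}g_j(z_j)\bigg\rangle_1,
\end{equation}
where the last integral is in the variables $(z_j)_{j\in J}$. To see this, let $J$ index the variables that run over circles about $1$, and integrate the others in decreasing order of index. When $z_i$ is reached, the poles $qz_l$ with $l<i$ lie outside $\CC_i^0$, so only the residue at $0$ contributes. That residue is given by \eqref{eq:basic} and Lemma \ref{lem:Psi}(c).

The next proposition is the key to the initial condition. Let $f_x=s^x-s^{x-1}$. This function vanishes at $z=0$, has a zero of order $x-1$ at $z=1$, and satisfies
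\begin{equation}\label{eq:oneform}
f_x(z)\phi_y(z)\frac{dz}{z}=s^{x-y-1}\,ds,\qquad s=s(z).
\end{equation}

\begin{proposition}\label{prop:orth}
Let $1\leq x_1<\dots<x_n$ and $f(\vec z)=\prod_jf_{x_j}(z_j)$. Then $\langle f\,\Phi_{\vec y}/\cc\rangle_1$ equals $1$ if $d=0$ and $\vec y=\vec x$, and equals $0$ otherwise.
\end{proposition}

\begin{proof}
\textbf{Step 1: moving the symmetrization.} Let
\[
A=\prod_{i<j}\frac{z_i-qz_j}{z_i-z_j},\qquad F=\sum_{\sigma\in S_n}(Af)(z_{\sigma(1)},\dots,z_{\sigma(n)}),\qquad \mu=\frac1{A\cc}.
\]
The function $F$ is symmetric and holomorphic on $D^n$, being an antisymmetric holomorphic function divided by $V$. The function $\mu$ is symmetric, and equals $V\prod_{i<j}\frac{z_i-z_j}{1-z_iz_j}$ times a function holomorphic on $D^n$. By Lemma \ref{lem:Psi}(b), Lemma \ref{lem:exchange} applies to both $\mu Af\Phi_{\vec y}$ and $\mu FK_{\vec y}$. In these two integrands we may therefore permute the variables while keeping the contours fixed. Thus
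\begin{equation}\label{eq:moved}
\Big\langle\frac{f\,\Phi_{\vec y}}{\cc}\Big\rangle_1
=\frac1{n!}\big\langle\mu F\Phi_{\vec y}\big\rangle_1
=\big\langle\mu FK_{\vec y}\big\rangle_1
=\Big\langle\frac FA\cdot\frac{K_{\vec y}}{\cc}\Big\rangle_1.
\end{equation}

\textbf{Step 2: discarding the reflected terms.} We have $K_{\vec y}/\cc=\prod_{j\leq d}T_j\prod_{j>d}(\phi_{y_j}(z_j)+T_j)$, where
\[
T_j=\frac1{c(z_j)}\prod_{i<j}\frac1{\kappa(z_i,z_j)}\quad(j\leq d),\qquad
T_j=\phi_{y_j}(\bar z_j)\frac{c(\bar z_j)}{c(z_j)}\prod_{i<j}\frac{\kappa(z_i,\bar z_j)}{\kappa(z_i,z_j)}\quad(j>d).
\]
The factor $T_j$ depends only on $z_1,\dots,z_j$. As a function of $z_j\in D$, its only poles are at $1/z_i$ for $i<j$, and these lie outside $\CC_j^1$. Expand the product. In a term containing some $T_j$, take the largest such $j$. Since $F/A$ is holomorphic on $D^n$, that term is holomorphic in $z_j$ inside $\CC_j^1$, and its integral vanishes. So \eqref{eq:moved} is zero if $d>0$. If $d=0$, it equals
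\[
\mathcal J(\vec x,\vec y)=\Big\langle\frac FA\prod_{j=1}^n\phi_{y_j}(z_j)\Big\rangle_1.
\]

\textbf{Step 3: the full-line identity.} The identity $\mathcal J(\vec x,\vec y)=\mathbf 1_{\vec x=\vec y}$ is the initial condition of the Tracy--Widom formula \cite{TW1}. We include a proof by induction on $n$.

The function $F$ is divisible by $\prod_js(z_j)^{x_1-1}$, and $\phi_{y_1}$ has a pole of order $y_1$ at $1$. So $\mathcal J=0$ if $x_1>y_1$, and we assume $x_1\leq y_1$. Let $F',A'$ be the analogues of $F,A$ for $x_2,\dots,x_n$. Grouping permutations according to $k=\sigma(1)$ gives
\[
\frac FA=\sum_{k=1}^nf_{x_1}(z_k)\,\frac{F'(\hat z_k)}{A'(\hat z_k)}\prod_{i<k}\frac{qz_i-z_k}{z_i-qz_k}.
\]
By \eqref{eq:oneform}, the term $k=1$ contributes $\mathbf 1_{x_1=y_1}\,\mathcal J((x_2,\dots,x_n),(y_2,\dots,y_n))$.

Now let $k>1$. The form $s^{x_1-y_k-1}ds$ has its only pole at $z_k=1$, and it vanishes to order $y_k-x_1-1\geq0$ at $z_k=1/q$. The integral over $z_k$ is therefore minus the sum of the residues at $z_k=z_i/q$, for $i<k$. Consider one such residue as a function of $z_i\in D$. Its simple poles at $z_i=z_l$ are cancelled by the zeros of $1/A'$. Since $F'$ is divisible by $s(z_i)^{x_2-1}$, its order at $z_i=1$ is at least
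\[
(y_k-x_1-1)+(x_2-1)-y_i=(y_k-y_i-1)+(x_2-x_1-1)\geq0.
\]
Its integral over $z_i$ is thus zero. Only $k=1$ contributes, which completes the induction.
\end{proof}

\subsection{Proof of Theorem \ref{theo:main}}

Assume first that $\alpha>0$. Let $u_n(t;\vec x)$ be the right side of \eqref{eq:main}, for $\vec x\in\Z_{\geq0}^n$. It is entire in $t$. We verify the four conditions of Proposition \ref{prop:ODE}, writing $s_j=s(z_j)$.

\subsubsection{Condition (1)} The operator $\Delta_j$ multiplies the integrand by $\p/s_j+\q s_j-\p-\q=\epsilon(z_j)$, and $\partial_t$ multiplies it by $\sum_j\epsilon(z_j)$.

\subsubsection{Condition (2)}\label{sec:cond2} The operator $R_i$ multiplies the integrand by
\[
1+qs_is_{i+1}-(1+q)s_{i+1}=-\frac{(1-q)(qz_i-z_{i+1})}{(1-qz_i)(1-qz_{i+1})}.
\]
This removes the pole of $1/\cc$ at $z_{i+1}=qz_i$. After symmetrizing $R_iu_n$ in $x_i,x_{i+1}$, we obtain an integrand that is antisymmetric in $z_i,z_{i+1}$. Its integral vanishes provided that we can interchange the radii $\delta_i$ and $\delta_{i+1}$.

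For the circles about $0$, the poles of $z_i$ and $z_{i+1}$ other than $0$ are at $qz_l$ for $l<i$ and at $z_l/q$ for $l>i+1$. None of them has modulus in $[\delta_{i+1},\delta_i]$, so the interchange crosses no pole. For the circles about $1$, regard the variables near $0$ as parameters. In the variables near $1$, the integrand is an admissible function times $\prod_{k<l}\frac{z_k-z_l}{1-z_kz_l}$, by Lemma \ref{lem:Psi}(b) and because all $x_j\geq1$. Lemma \ref{lem:exchange} allows the interchange.

\subsubsection{Condition (3)}\label{sec:cond3} For $x_1=1$, the difference between the two sides of (3) is obtained by inserting the factor
\[
\epsilon(z_1)-(q\alpha+\gamma)s_1+\alpha+\gamma=\frac{(1-q)P(z_1)}{(1-z_1)(1-qz_1)}
\]
in the integrand. We have
\[
\frac{P(z)}{(1-z)(1-qz)}\cdot\frac{dz}{z\,c(z)}=\frac{(1-qz^2)\,dz}{z(1-z)(1-qz)}=\frac{d\epsilon(z)}{\epsilon(z)}.
\]
For fixed $z_2,\dots,z_n$, we are thus integrating a constant multiple of
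\[
\omega=\frac{\Psi_\eta^{(n)}(\vec z)\,e^{t\epsilon(z_1)}}{\prod_{j>1}\kappa(z_1,z_j)}\,\frac{d\epsilon(z_1)}{\epsilon(z_1)}.
\]
This form is invariant under $z_1\mapsto\bar z_1$, by \eqref{eq:basic} and Lemma \ref{lem:Psi}(a). Its singularities lie in the pairs
\[
\{0,\infty\},\qquad\{1,1/q\},\qquad\{z_j/q,\,1/z_j\}\quad(j>1).
\]
The involution exchanges the two points of each pair, so they carry the same residue. The contour $\CC_1$ encloses exactly one point of each pair: it encloses $0$ and $1$, the point $z_j/q$ if $z_j\in\CC_j^0$, and the point $1/z_j$ if $z_j\in\CC_j^1$. The integral is therefore half the sum of all residues on the sphere, which is zero.

\subsubsection{Condition (4)} We show by induction on $n$ that $W_n(\vec x)=u_n(0;\vec x)-Q_{\vec x}(\eta)$ vanishes on $\W^n$, starting from $W_0=0$. Let $Y$ be the position of the rightmost particle of $\eta$, with $Y=0$ if $\eta$ is empty.

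Suppose that $x_n>Y$. Then $Q_{x_n}(\eta)=1$. By Lemma \ref{lem:Psi}(a), the integrand at $t=0$ has no pole at $z_n=1$, so the integral over $z_n$ is the residue at $0$. By Lemma \ref{lem:Psi}(c) and \eqref{eq:basic}, $W_n(\vec x)=W_{n-1}(x_1,\dots,x_{n-1})=0$.

There remain finitely many $\vec x$, which we treat by descending induction on $x_1+\dots+x_n$. If $\vec x$ has a repeated coordinate, Condition (2) and \eqref{eq:quad} express $W_n(\vec x)$ through two values of $W_n$ at points of $\W^n$ with a larger sum, so $W_n(\vec x)=0$. If $x_1<\dots<x_n$, then \eqref{eq:split} with $g_j=f_{x_j}$, Proposition \ref{prop:orth} and \eqref{eq:Psi} give
\[
\bigg\langle\frac{\Psi_\eta^{(n)}}{\cc}\prod_jf_{x_j}(z_j)\bigg\rangle_{0,1}
=\bigg\langle\frac{\Psi_\eta^{(n)}}{\cc}\prod_jf_{x_j}(z_j)\bigg\rangle_{1}=\prod_j\tQ_{x_j}(\eta).
\]
In other words, $\sum_{\vec a\in\{0,1\}^n}(-1)^{a_1+\dots+a_n}W_n(\vec x+\vec a)=0$. Every $\vec x+\vec a$ lies in $\W^n$, and the terms with $\vec a\neq0$ vanish by induction. So again $W_n(\vec x)=0$.

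\subsubsection{Conclusion} Proposition \ref{prop:ODE} now gives \eqref{eq:main}, and \eqref{eq:empty} is the case $\eta=\emptyset$. To obtain \eqref{eq:shifted}, use the expansion
\[
\prod_{j=1}^nQ_{x_j}=\sum_{J\subset\{1,\dots,n\}}\ \prod_{i\notin J}q^{\#\{j\in J:\,j>i\}}\prod_{i\in J}\Big(Q_{x_i}-q^{\#\{j\in J:\,j>i\}}\Big).
\]
It follows by writing $Q_{x_i}=(Q_{x_i}-q^a)+q^a$ for $i=n,\dots,1$ in turn, where $a$ is the number of indices already placed in $J$. Take expectations and compare with \eqref{eq:split} for $g_j=s^{x_j-1}e^{t\epsilon}$, noting that $g_j(0)=1$. The terms with $|J|<n$ agree by induction on $n$, so the remaining terms agree too. This is \eqref{eq:shifted} for $\alpha>0$.

Both sides of \eqref{eq:shifted} are continuous at $\alpha=0$: the left side by Lemma \ref{lem:closed}(b), and the right side because $P(1)=\p-\q\neq0$. The theorem is proved. \qed

\section{Bernoulli initial data}

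Proposition \ref{prop:ODE} also applies to random initial data with infinitely many particles. For product measures the integrand factorizes again, and the pole at $0$ is replaced by a string of poles on the negative axis.

Fix $\varrho\in(0,1)$ and $n\geq1$, and set $b=-\varrho/(q(1-\varrho))$. Assume that
\begin{equation}\label{eq:generic}
b^2\neq q^k\quad(-1\leq k\leq2n-3),\qquad P(bq^{-k})\neq0\quad(0\leq k\leq n-1).
\end{equation}
This excludes finitely many densities, at which the moments are obtained by continuity in $\varrho$. For sufficiently small $\delta_1>\dots>\delta_n$, let $\CC_j^b$ be the union of the positively oriented circles $|\log(z/a)|=\delta_j$ with centres $a\in\{1,b,bq^{-1},\dots,bq^{j-n}\}$.

\begin{theorem}\label{theo:bernoulli}
Let the $\eta_x(0)$ be independent Bernoulli variables of mean $\varrho$, let $N_1(0)=0$, and assume \eqref{eq:generic}. For all rates as in Definition \ref{def:ASEP}, all $t\geq0$ and all $\vec x\in\W^n$,
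\begin{equation}\label{eq:bernoulli}
\EE\big[Q_{\vec x}(t)\big]=\oint_{\CC^b_1}\frac{dz_1}{2\pi\I z_1}\cdots\oint_{\CC^b_n}\frac{dz_n}{2\pi\I z_n}\,
\frac1{\cc(\vec z)}\prod_{j=1}^n\frac{P(bq^{1-j})\,s(z_j)^{x_j-1}e^{t\epsilon(z_j)}}{(1-b/z_j)(1-qbz_j)}.
\end{equation}
\end{theorem}

The Bernoulli measure is stationary when $\alpha(1-\varrho)-\gamma\varrho=(\p-\q)\varrho(1-\varrho)$, that is, when $P(qb)=0$. This relation is allowed in the theorem.

\begin{proof}
The function that replaces $\Psi^{(n)}_\eta$ is symmetric, invariant under each $z_j\mapsto\bar z_j$, and holomorphic near $z_j=1$. By \eqref{eq:generic}, the circles with negative centres enclose no zero of $P$, no point $1/z_l$, and not the point $\bar b$. We check the conditions of Proposition \ref{prop:ODE}. Condition (1) holds as before.

For Condition (2), we argue as in Section \ref{sec:cond2}. Once the pole $z_{i+1}=qz_i$ is removed, the singularities of $z_i$ and $z_{i+1}$ near the negative centres are $b$, the points $qz_l$ with $l<i$, and the points $z_l/q$ with $l>i+1$. The points $qz_l$ lie outside the circles of radius $\delta_i$. The points $z_l/q$ lie inside circles of radius $\delta_{i+1}$ with centres $bq^{-k}$, $k\leq n-i-1$. Hence the circle of $\CC_i^b$ about $bq^{i-n}$ encloses no singularity and may be dropped. The two contours then have the same centres. Their radii can be interchanged, without crossing poles at the negative centres and by Lemma \ref{lem:exchange} at the centre $1$.

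For Condition (3), the form $\omega$ of Section \ref{sec:cond3} is now regular at $0$ and $\infty$, and it has the new pair of poles $\{b,\bar b\}$. The contour $\CC_1^b$ encloses $1$ and $b$, the point $1/z_j$ if $z_j$ is near $1$, and the point $z_j/q$ otherwise. This is again exactly one point of each pair, so the integral vanishes.

For Condition (4), set $t=0$ and integrate $z_n,\dots,z_1$ in turn. The only pole of $z_n$ inside its contour is $b$, and the factors that depend on $z_n$ alone contribute $s(b)^{x_n-1}/P(b)$. Moreover,
\[
\frac1{\kappa(z,b)}\cdot\frac1{(1-b/z)(1-qbz)}=\frac1{(1-b/(qz))(1-bz)},
\]
so that $b$ is replaced by $b/q$ for the remaining variables. Continuing in this way, the factors $P$ cancel and the integral equals $\prod_js(bq^{j-n})^{x_j-1}$. With $m_y=\#\{j:x_j>y\}$, this is
\[
\prod_{y\geq1}\prod_{k=0}^{m_y-1}s(bq^{-k})=\prod_{y\geq1}\frac{1-bq^{1-m_y}}{1-qb}
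=\prod_{y\geq1}\big(1-\varrho+\varrho q^{-m_y}\big)=\EE\big[Q_{\vec x}(0)\big].\qedhere
\]
\end{proof}

\section{Law of the current and transition probabilities}

In this section $q<1$ and the initial configuration $\eta$ is finite. Write $(q;q)_k=\prod_{i=1}^k(1-q^i)$. Let $\nu_k(x)$ be the integral in \eqref{eq:shifted} with $n=k$ and $x_1=\dots=x_k=x$. For a finite set $T=\{x_1<\dots<x_k\}\subset\Z_{\geq1}$, let
\[
\tau(T)=\bigg\langle\frac{\Psi_\eta^{(k)}(\vec z)}{\cc(\vec z)}\prod_{j=1}^kf_{x_j}(z_j)e^{t\epsilon(z_j)}\bigg\rangle_1.
\]
By convention $\nu_0(x)=\tau(\emptyset)=1$.

\begin{corollary}\label{cor:law}
For all $\alpha,\gamma\geq0$, $x\geq1$, $m\geq0$ and finite $S\subset\Z_{\geq1}$,
\begin{align}
\PP\big(N_x(t)=m\big)&=\frac{(-1)^mq^{m(m+1)/2}}{(q;q)_m}\sum_{k\geq m}\frac{q^{-km}\,\nu_k(x)}{(q;q)_{k-m}},\label{eq:law}\\
\PP\big(\eta(t)=S\big)&=\sum_{T\supseteq S\text{ finite}}\frac{(-1)^{|T\setminus S|}}{(1-q)^{|T|}}\,q^{-\#\{(y,y')\in T\times S:\ y<y'\}}\,\tau(T).\label{eq:transition}
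\end{align}
Both series converge absolutely.
\end{corollary}

\begin{proof}
For an integer $N\geq0$, we have $\prod_{i=0}^{k-1}(q^N-q^i)=(-1)^kq^{\binom k2}(q;q)_k\binom Nk_q$. The $q$-binomial theorem gives
\[
\mathbf 1_{N=m}=\sum_{k\geq m}(-1)^{k-m}q^{\binom{k-m}2}\binom km_q\binom Nk_q.
\]
All $q$-binomial coefficients are bounded by $1/(q;q)_\infty$. We may therefore set $N=N_x(t)$ and take expectations term by term, and \eqref{eq:shifted} yields \eqref{eq:law}.

Next, \eqref{eq:main} and \eqref{eq:split} show that $\tau(T)=\EE[\prod_{y\in T}\tQ_y(t)]$ for $\alpha>0$, and this extends to $\alpha=0$ by continuity. Fix a finite configuration $\xi$, and replace $\tau(T)$ by $\prod_{y\in T}\tQ_y(\xi)$ in \eqref{eq:transition}. Only sets with $S\subseteq T\subseteq\xi$ contribute. If $S\subseteq\xi$, let $r_y$ be the number of elements of $\xi\setminus S$ larger than $y$. The sum then equals
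\[
\prod_{y\in S}q^{r_y}\prod_{y\in\xi\setminus S}\big(1-q^{r_y}\big).
\]
This is $1$ if $\xi=S$. Otherwise it is $0$, because $r_y=0$ for the largest element $y$ of $\xi\setminus S$. The sum of the absolute values of the terms is at most $\prod_{j\geq0}(1+q^j)$, uniformly in $\xi$. Taking $\xi=\eta(t)$ and applying Fubini's theorem proves \eqref{eq:transition}.
\end{proof}

\end{document}
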